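\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Full-Area Atom Detector Based on Field Ionization\\ at a Grid of Carbon Nanotubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that a plane grid of charged carbon nanotubes can field ionize a slow atomic beam over its whole area. The field $F_0$ in front of the grid is matched to the atomic velocity, $v_0=F_0\sqrt{\alpha/m}$, where $\alpha$ is the polarizability and $m$ the mass. Classically, the capture probability is then one at every angle of incidence. We solve the quantum problem exactly at this velocity and bound the escaping fraction by about $\lambda_{\rm dB}/\pi a$ near normal incidence, where $\lambda_{\rm dB}$ is the de Broglie wavelength and $a$ the pitch. We also derive the leading classical loss for a velocity mismatch and the distribution of arrival times. For rubidium dropped by 1\,mm onto tubes that cover $0.33\%$ of the area, the quantum loss is below $0.7\%$ and the arrival times spread 15 times less than at an isolated tube. Ionization occurs within 5\,nm of the tube wall and takes less than $10^{-11}$\,s, however slowly the atoms arrive.
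\end{abstract}
\maketitle

\section{Introduction}

Correlation measurements on quantum gases need detectors that count atoms efficiently over an extended area. Microchannel plates do this for metastable atoms, with an efficiency of about $25\%$ \cite{Ott}. A single trapped ground state atom can be detected with $98\%$ efficiency by laser ionization \cite{Henkel}. Field ionization works on ground state atoms without light. Gr\"uner \emph{et al.}\ \cite{Gruner} demonstrated it for thermal rubidium at the tips of a nanotube carpet and inferred an ionization distance below 40\,nm and a time below $10^{-10}$\,s. They estimated, however, that only one tube in $10^7$ is active. Tip arrays have since been proposed for helium \cite{Maris}, and the electrostatics of a single tip has been clarified \cite{Peng}. The closest work to ours uses the polarization force of a charged wire \cite{Hau}. Ristroph \emph{et al.}\ \cite{Ristroph} predicted, and Goodsell \emph{et al.}\ \cite{Goodsell} observed, that one suspended nanotube captures cold atoms and ionizes them at its wall. Its sensitive area is a strip, $1.5\,\mu$m wide in that experiment. In this manuscript we extend the sensitive area to a whole plane.

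Placing such tubes side by side is not sufficient. Their fields cancel between them, and the resulting potential hills can turn slow atoms back. We avoid this loss by using a property of the polarization potential $-\alpha F^2/2$. With $\mu=\sqrt{\alpha/m}$, the velocity field $-\mu\mathbf F$ obeys Newton's equation, because $(\mathbf F\cdot\nabla)\mathbf F=\nabla F^2/2$. This is Bernoulli's law for potential flow; related exact wave functions appear in Ref.~\cite{Makowski}. Atoms with this velocity follow the field lines, like the electrons in a multiwire chamber \cite{Charpak}. In two dimensions the problem can be solved for all directions of motion by a conformal map, a method familiar from optics \cite{Leonhardt}.

We prove that the matched grid captures classical atoms with probability one, and we find the loss caused by a mismatch [Eq.~(\ref{mismatch})]. We calculate all quantum scattering probabilities [Eq.~(\ref{Sexact})] and bound the quantum loss [Eq.~(\ref{qloss})]. Finally we obtain the arrival times [Eq.~(\ref{T})], whose spread decreases with the pitch while the classical capture probability stays at one. We know of no earlier field ionization scheme for which complete capture over an extended area has been shown. All results are analytical; we report no experiment or simulation.

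\section{Setup of the field ionization detector}

Parallel conducting nanotubes of radius $r$ are suspended in the plane $y=0$ at positions $x=na$, with $r\ll a$. They are positively charged with respect to two plane electrodes, each at least a few pitches away. The upper electrode is a fine mesh, behind which the ions are counted. Away from the grid the field is uniform, with magnitude $F_0$ above and $\beta F_0$ below, where $\beta>0$. We abbreviate $\Lambda=1+1/\beta$.

The atoms are released in the upper gap and fall or are launched towards the grid. Their motion along the tubes is free and separates. In the $xy$ plane they arrive with speed $v$ at an angle $\chi$ to the normal, $|\chi|<\pi/2$. We define
\begin{equation}
v_0=\mu F_0,\qquad \epsilon=\frac{v^2-v_0^2}{v_0^2},
\end{equation}
and call the beam matched if $\epsilon=0$. Any given beam velocity can be matched by adjusting $F_0$.

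We treat the grid as infinite and the atoms as independent. Near the grid we keep only the polarization force. As in Refs.~\cite{Vogt,Ristroph}, an atom or wave that falls onto a tube is counted as captured. Everything else is counted as lost.

For a numerical example we take $^{87}$Rb, with $\alpha=5.26\times10^{-39}$\,C\,m$^2$/V and $\mu=1.91\times10^{-7}$\,m$^2$/Vs. A fall of 1\,mm gives $v_0=0.14$\,m/s and $\lambda_{\rm dB}=2\pi\hbar/mv_0=32.8$\,nm. The matching field is $F_0=7.3\times10^5$\,V/m, or about 1\,kV across the 1.25\,mm gap of Ref.~\cite{Gruner}. We choose $a=2\,\mu$m and the radius $r=3.3$\,nm of Ref.~\cite{Goodsell}.

\section{Characterization of the field ionization detector}

\subsection{Field enhancement at the grid}

By Gauss's law, the field $F_w$ at the wall of a tube is given by
\begin{equation}
2\pi rF_w=(1+\beta)F_0a .
\label{gauss}
\end{equation}
In the example, $F_w=5$\,V/nm requires $\beta\approx70$. This is obtained with a lower electrode $4\,\mu$m from the grid and about 280\,V below the tube potential.

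We now measure lengths in units of $a/2\pi$, fields in units of $F_0$, and velocities in units of $v_0$. With $z=x+iy$ and $\zeta=e^{iz}$, the complex potential of the grid is
\begin{equation}
w=u+i\xi=-iz+(1+\beta)\ln(1-\zeta),
\label{w}
\end{equation}
so that
\begin{equation}
w'=-i\,\frac{1+\beta\zeta}{1-\zeta}.
\end{equation}
The electric field is $\nabla u=\overline{w'}$, and $u$ decreases towards the tubes. We identify the electrodes with level curves of $u$. Those close to the tubes are circles up to relative corrections of order $(2\pi r/a)^2$. Those far from the grid are planes up to exponentially small corrections.

The field vanishes once per period, at $z_s=\pi+i\ln\beta$. All zeros lie on one level $u_s$. The region $u\le u_s$ is a chain of cells, one around each tube, which touch at the zeros. This chain separates the upper gap from the lower one.

\subsection{Capture of atoms}

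Newton's equation reads $\ddot z=w'\overline{w''}$ and conserves $|\dot z|^2-|w'|^2=\epsilon$. We introduce $P=\dot z/\overline{w'}$, the velocity relative to the local field vector. Differentiation gives
\begin{equation}
\dot w=|w'|^2P,\qquad \dot P=\epsilon\,\overline Q,
\label{motion}
\end{equation}
where
\begin{equation}
Q=\Big(\frac1{w'}\Big)'=\frac{(1+\beta)\zeta}{(1+\beta\zeta)^2}.
\end{equation}

For a matched atom $P$ is constant and equal to $-e^{i\chi}$. Its path is a straight line in the $w$ plane, and
\begin{equation}
\dot u=-|w'|^2\cos\chi .
\label{udot}
\end{equation}
Hence $u$ decreases monotonically. The line crosses the level $u_s$ once, and it does so at a zero of the field for only one starting position per period. Every other atom enters a cell, cannot leave it again, and reaches the tube in a finite time. The capture probability is therefore exactly one, for all $\chi$ and $\beta$.

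For $\epsilon\neq0$, Eq.~(\ref{motion}) shows that the line is bent mainly near the zeros, where $Q$ diverges. In the $w$ plane each zero acts as a Coulomb center of strength $\Lambda\epsilon/4$. An atom escapes if it is deflected towards increasing $u$. We prove in Appendix A that, for fixed $\beta$ and $\chi$ and for $\epsilon\to0$, the lost fraction is
\begin{equation}
\mathcal L_{\rm cl}=\frac{\Lambda|\epsilon|}{4\pi\cos^2\chi}\,[1+o(1)] .
\label{mismatch}
\end{equation}
In the example, an error of $10\,\mu$m in the height of release gives $|\epsilon|=0.01$. The leading term is then $0.08\%$.

\subsection{Quantum reflection and diffraction}

The Schr\"odinger equation of a matched atom is $\nabla^2\psi+\kappa^2|w'|^2\psi=0$, with $\kappa=a/\lambda_{\rm dB}$. In the coordinates $u,\xi$ it becomes the free wave equation
\begin{equation}
\partial_u^2\psi+\partial_\xi^2\psi+\kappa^2\psi=0 .
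\label{helm}
\end{equation}
The potential thus disappears, and waves are scattered only at the zeros of the field, where the map (\ref{w}) is branched.

One period of the detector has three exits: the upper gap, the lower gap, and the tube. In each of them the modes are $e^{i(ku+s\xi)}$ with $k^2+s^2=\kappa^2$. Let $s_0=\kappa\sin\chi$ belong to the incident wave, with the sign of $\chi$ chosen accordingly. A shift of $x$ by $2\pi$ changes $\xi$ by $-2\pi$ in the upper gap and by $2\pi\beta$ in the lower gap. A turn around a tube changes $\xi$ by $2\pi(1+\beta)$. The Bloch condition and single-valuedness therefore require
\begin{equation}
\begin{aligned}
s-s_0&\in\mathbb Z &&\text{(upper gap)},\\
\beta s+s_0&\in\mathbb Z &&\text{(lower gap)},\\
(1+\beta)s&\in\mathbb Z &&\text{(tube)}.
\end{aligned}
\label{channels}
\end{equation}
The finitely many channels with $|s|<\kappa$ are open. We assume that $(1+\beta)\kappa$ is not an integer. We also omit the finitely many angles $\chi$, including $\chi=0$, at which two open channels have equal $s$ or a channel has $|s|=\kappa$. These angles carry no weight in a wave packet.

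Each open channel $j$ has an outgoing and an incoming wave. We denote their values of $(k+is)/\kappa$ by $p_j$ and $q_j$, respectively. These numbers are distinct and lie on the unit circle. Outgoing means $k>0$ in the gaps and $k<0$ at the tube. As usual for waveguides \cite{Zworski}, there is a solution $\psi_l$ with unit flux incident in channel $l$. Its outgoing amplitudes $S_{jl}$ form a unitary matrix.

To find $S$, we use the operator
\begin{equation}
D=\frac{2}{i\kappa}\,\partial_{\bar w}=\frac{2}{i\kappa\,\overline{w'}}\,\partial_{\bar z}.
\end{equation}
It preserves Eq.~(\ref{helm}) and the Bloch condition, and it multiplies each mode by $(k+is)/\kappa$. The function $(D-q_l)\psi_l$ therefore contains no incoming wave and has outgoing amplitudes $(p_j-q_l)S_{jl}$. Near $z_s$ it is the sum of a term $c_l/(\bar z-\bar z_s)$ and a bounded function.

Consider any linear combination of these functions in which the singular terms cancel. It is bounded near $z_s$, so the singularity is removable and it solves the Schr\"odinger equation everywhere. It has no incoming flux, and by flux conservation all its outgoing amplitudes vanish. Cancellation is a single linear condition. Thus the matrix $(p_j-q_l)S_{jl}$ has rank at most one, and
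\begin{equation}
S_{jl}=X_jC_{jl}Y_l,\qquad C_{jl}=\frac1{p_j-q_l}.
\end{equation}

Unitarity now fixes the probabilities. Bogomolny used this step for a related waveguide junction, whose Cauchy form he obtained by the Wiener-Hopf method \cite{Bogomolny}. Since $S$ is invertible, no $X_j$ or $Y_l$ vanishes, and
\begin{equation}
|S_{jl}|^2=S_{jl}(S^{-1})_{lj}=C_{jl}(C^{-1})_{lj}.
\end{equation}
Let $A(q)=\prod_j(q-p_j)$ and $B(q)=\prod_j(q-q_j)$. The inverse of the Cauchy matrix is \cite{Schechter}
\begin{equation}
(C^{-1})_{lj}=\frac{A(q_l)B(p_j)}{(q_l-p_j)A'(p_j)B'(q_l)} .
\end{equation}
On the unit circle $(p-q)^2=-pq|p-q|^2$. We obtain the exact result
\begin{equation}
|S_{jl}|^2=\frac{1}{|p_j-q_l|^2}\,
\frac{B(p_j)}{p_jA'(p_j)}\,\frac{A(q_l)}{q_lB'(q_l)} .
\label{Sexact}
\end{equation}

The partial fraction expansion of $B/A$, evaluated at $q=0$, gives
\begin{equation}
\sum_j\frac{B(p_j)}{p_jA'(p_j)}=1-\frac{B(0)}{A(0)},
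\end{equation}
whose modulus is at most 2. The incident channel has $q_0=-\cos\chi+i\sin\chi$ and $|q_0-p_0|=2\cos\chi$. Hence
\begin{equation}
\sum_j|S_{j0}|^2|p_j-q_0|^2\le 4\Pi\cos\chi,
\label{sumrule}
\end{equation}
where
\begin{equation}
\Pi=\prod_{j\ne0}\frac{|q_0-p_j|}{|q_0-q_j|}.
\label{Pi}
\end{equation}
A wave that escapes into either gap has ${\rm Re}\,p_j>0$, and so $|p_j-q_0|^2\ge2(1-|\sin\chi|)$. In Appendix B we prove that
\begin{equation}
\Pi\le\frac{e^{\Lambda/\tilde\kappa}}{2\pi\tilde\kappa},\qquad
\tilde\kappa=\kappa(1-|\sin\chi|).
\label{Pibound}
\end{equation}
The total probability of escape, summed over all reflected and transmitted orders, therefore obeys
\begin{equation}
\mathcal L_{\rm qu}\le\frac{\lambda_{\rm dB}}{\pi a}\,
\frac{e^{\Lambda/\tilde\kappa}\cos\chi}{(1-|\sin\chi|)^2}.
\label{qloss}
\end{equation}
No semiclassical approximation enters this bound. In the example $\kappa=61$, and the capture probability exceeds $99.3\%$ for $|\chi|\le0.1$. For comparison, a cloud at 100\,nK has an rms angle of 0.022.

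\subsection{Field ionization and time resolution}

For the ionization step we rely on Ref.~\cite{Goodsell}. For rubidium and $r=3.3$\,nm, the tunneling model of that work agrees with the measured signal. In this model ionization sets in at 125\,V, is complete for captured atoms above 150\,V, and releases the ions promptly above 200\,V. These voltages correspond to wall fields of about 2.5, 3.0, and 4.1\,V/nm.

Close to a tube of our grid the field is that of an isolated tube, $F=F_wr/\rho$, where $\rho$ is the distance from the axis. By Eq.~(\ref{udot}) the radial speed is $\mu F\cos\chi$, which does not exceed that of an atom hitting an isolated tube head on. The atom thus spends at least as long in the ionizing field, and the same conclusions apply at $F_w=5$\,V/nm.

The region in which the field exceeds $F_1$ has thickness $r(F_w/F_1-1)$. It is crossed in the time
\begin{equation}
\tau=\frac{r}{2\mu F_w\cos\chi}\Big(\frac{F_w^2}{F_1^2}-1\Big).
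\end{equation}
With $F_1=2$\,V/nm, below the onset of ionization, the thickness is under 5\,nm and $\tau=9\times10^{-12}$\,s. The estimate of Ref.~\cite{Gruner} rested on a thermal velocity of 400\,m/s. Here, as in Refs.~\cite{Ristroph,Goodsell}, the field supplies the speed, and $\tau$ does not depend on $v_0$.

The time resolution is limited by the approach to the tube and not by $\tau$. Consider a classical matched atom at normal incidence that starts at $x=\theta$, with $0<\theta<\pi$. It follows a field line. With $\varphi=-\arg(1-\zeta)$, constancy of $\xi$ means
\begin{equation}
x+(1+\beta)\varphi=\theta .
\end{equation}
The sine rule for the triangle $0,1,\zeta$ gives
\begin{equation}
|1-\zeta|=\frac{\sin x}{\sin(x+\varphi)},\qquad
e^{-y}=\frac{\sin\varphi}{\sin(x+\varphi)} .
\end{equation}
From $\dot x=-\partial_xu=-(1+\beta)\sin\varphi/|1-\zeta|$ we then find
\begin{equation}
dt=[\cot\varphi-\cot(\theta-\beta\varphi)]\,d\varphi .
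\end{equation}
We fix the origin of time by $t+y\to0$ far above the grid, so that a free atom would cross $y=0$ at $t=0$. The tube is reached at $\varphi=\theta/(1+\beta)$, where we neglect the picosecond flight from the wall to the axis. Integration gives the arrival time, in physical units,
\begin{equation}
T(\theta)=\frac{\Lambda a}{2\pi v_0}\,
\ln\frac{\sin[\theta/(1+\beta)]}{\sin\theta}.
\label{T}
\end{equation}

Up to a constant, the logarithm equals $\ell(\theta)-\ell(\theta/(1+\beta))$, with $\ell(\theta)=\ln(\theta/\sin\theta)$. Since $\ell$ is increasing and convex, both this difference and $\ell(\theta/(1+\beta))$ increase with $\theta$. Their covariance is therefore nonnegative, and the variance of the difference is at most that of $\ell$. For uniformly distributed $\theta$, the Fourier series of $\ln\sin\theta$ gives
\begin{equation}
{\rm Var}\,\ell=1+\frac{\pi^2}{12}-\frac1\pi\sum_{n\ge1}\frac{{\rm Si}(2\pi n)}{n^2}\approx1.059,
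\end{equation}
where Si is the sine integral. The rms spread of arrival times is thus
\begin{equation}
\sigma_T\le1.03\,\frac{\Lambda a}{2\pi v_0}=1.03\,\frac{b_c}{\beta v_0},
\qquad b_c=\frac{\mu rF_w}{v_0},
\label{sigma}
\end{equation}
where we used Eq.~(\ref{gauss}).

The length $b_c$ is the capture half-width of an isolated tube with the same $r$ and $F_w$ \cite{Goodsell}. Near such a tube, an atom with impact parameter $b$ moves according to $\rho^2=v_0^2t^2+b^2-b_c^2$. It arrives at $t=-\sqrt{b_c^2-b^2}/v_0$. The rms spread over the capture width is
\begin{equation}
\sqrt{\frac23-\frac{\pi^2}{16}}\;\frac{b_c}{v_0}=0.223\,\frac{b_c}{v_0}.
\end{equation}
The grid improves on this by a factor of at least $\beta/4.62$. In the example the spread falls from $36\,\mu$s to less than $2.4\,\mu$s, which corresponds to a depth of $0.33\,\mu$m in the falling cloud. Alternatively, small $\beta$ can be used to save tubes. Each tube collects a strip of width $a=2\pi b_c/(1+\beta)$, up to $\pi$ times the width $2b_c$ collected by an isolated tube.

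A short estimate shows that the ions leave towards the mesh when $\beta$ is large. At normal incidence the atoms arrive within an angle $\pi/(1+\beta)$ of the top of a tube, so the ions start almost vertically. For $y>0$, Eq.~(\ref{w}) gives $\partial_yu\ge-(1+\beta)/(1+e^y)$. A rising ion can therefore lose at most $erF_w\ln2$ of vertical kinetic energy. An ion formed at distance $\rho_i$ from the axis gains $erF_w\ln(\rho/\rho_i)$ in the radial field. This exceeds the possible loss after about 10\,nm of flight.

\section{Conclusion}

A nanotube grid operated at the matching field $F_0=v_0\sqrt{m/\alpha}$ turns field ionization from a local probe into an area detector. Its classical capture probability is one, and its quantum loss is bounded by Eq.~(\ref{qloss}). The pitch sets the trade-off between this loss and the time resolution of Eq.~(\ref{sigma}). These properties are suited to time-of-flight correlation measurements on ground state atoms.

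The results concern an ideal grid. The quantum bound holds at the matched velocity and the mismatch law is classical; we have not derived a joint bound. The overall counting efficiency also includes the transmission of the mesh and the efficiency of the ion counter. A practical device needs supports that carry the electrostatic load on the tubes, about 0.02\,N/m in the example. The effects of these supports, of sagging, and of adsorbed atoms remain to be assessed.

\section{Appendix}

\subsection{Loss due to a velocity mismatch}

We surround each zero of the field by a disk $|Z|<R$, where $Z=z-z_s$, $R$ is small, and $|\epsilon|\le R^2$. The constants below may depend on $\beta$ and $\chi$. In the disk, with $\omega=w-w(z_s)$,
\begin{equation}
w'\simeq-\frac Z\Lambda,\qquad
\omega\simeq-\frac{Z^2}{2\Lambda},\qquad
Q\simeq-\frac1{2\omega},
\label{local}
\end{equation}
each with relative error $O(|Z|)$.

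The combinations $Z_\pm=\dot Z\pm Z/\Lambda$ are $O(R)$ and obey $\dot Z_\pm=\pm Z_\pm/\Lambda+O(|Z|^2)$. Thus
\begin{equation}
|Z_\pm|\le\pm\Lambda\frac{d|Z_\pm|}{dt}+O(R|Z|).
\end{equation}
We add these inequalities, integrate, and absorb the last term on the left. For any stay in the disk this gives
\begin{equation}
\int(|Z|+|\dot Z|)\,dt=O(R).
\label{length}
\end{equation}
By energy conservation the integrand is bounded below for $\epsilon\ne0$, so the atom leaves the disk again.

We introduce the angular momentum and the Runge-Lenz vector in the $w$ plane,
\begin{equation}
M={\rm Im}(\bar\omega P),\qquad K=MP-i\nu\hat\omega,
\end{equation}
with $\hat\omega=\omega/|\omega|$ and $\nu=\Lambda\epsilon/4$. Paths through $Z=0$ are covered by continuity. Equations (\ref{motion}) and (\ref{local}) give $\dot M=\epsilon\,{\rm Im}(\bar\omega\overline Q)=O(|\epsilon Z|)$. They also show that both $M\dot P$ and $i\nu\,d\hat\omega/dt$ equal $-\epsilon M\hat\omega/(2|\omega|)$, up to a relative error $O(|Z|)$. Since $|M|\le|\omega P|$, we obtain $\dot K=O(|\epsilon ZP|)=O(|\epsilon\dot Z|)$. By Eq.~(\ref{length}), $M$ and $K$ change by only $O(|\epsilon|R)$ during the passage.

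At entry $\hat\omega=-P$ and at exit $\hat\omega=P$, up to errors $O((|M|+|\epsilon|)/R^2)$. We compare the two values of $K$ and divide by $M-i\nu$. This yields Rutherford's formula, uniformly in $M$:
\begin{equation}
\frac{P_{\rm out}}{P_{\rm in}}=\frac{M+i\nu}{M-i\nu}+O\Big(R+\frac{|\epsilon|}{R^2}\Big).
\label{ruth}
\end{equation}

Outside the disks we use the time $\sigma$ defined by $d\sigma=|w'|^2dt$. Then $dw/d\sigma=P$ and $dP/d\sigma=\epsilon\overline Q/|w'|^2$. The function $\overline Q/|w'|^2$ and its derivatives are bounded there and decay exponentially with $|u-u_s|$ in all three exits. Fix $R$, and consider a path whose angle with the level curves of $u$ exceeds a fixed $\delta>0$. Its direction changes by $O(\epsilon)$ outside the disks. On the way in, its displacement from a straight line is $O(\epsilon)$, and so is the derivative of this displacement with respect to the starting position $x_0$.

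Two consequences follow. First, $|dM/dx_0|=\cos\chi+O(\epsilon)$ at entry, near $M=0$. Second, for $R$ small enough compared with $\delta$, such a path meets no further disk, because all disks are centered on the level $u_s$. It is captured if ${\rm Re}\,P_{\rm out}<0$ and lost if ${\rm Re}\,P_{\rm out}>0$. Paths that miss the disks are captured.

By Eq.~(\ref{ruth}), the deflection angle $\Delta$ obeys $\cot(\Delta/2)=M/\nu$ in the limit. The condition for loss, $|\chi+\Delta|>\pi/2$, becomes
\begin{equation}
-\cot\Big(\frac\pi4+\frac\chi2\Big)<\frac M\nu<\cot\Big(\frac\pi4-\frac\chi2\Big).
\end{equation}
This is an interval of length $2/\cos\chi$. As $\epsilon\to0$, the error in Eq.~(\ref{ruth}) and the paths that leave within $\delta$ of a level curve change this length by at most $O(R+\delta)$. The lost starting positions therefore have measure $|\nu|[2/\cos^2\chi+O(R+\delta)+o(1)]$ per period $2\pi$. Letting $\epsilon\to0$, then $R\to0$, and then $\delta\to0$ proves Eq.~(\ref{mismatch}).

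\subsection{Bound on the channel product}

We write $s=\kappa\sin\chi'$ and define
\begin{equation}
g(s)=\frac{|\sin[(\chi'-\chi)/2]|}{\cos[(\chi'+\chi)/2]} .
\end{equation}
In Eq.~(\ref{Pi}), a tube channel contributes a factor $g(s)$ and a gap channel a factor $1/g(s)$. We have $g(\pm\kappa)=1$ and
\begin{equation}
\frac{d\ln g}{ds}=\frac{W(s)}{s-s_0},\qquad W(s)=\frac{\cos\chi}{\cos\chi'} .
\end{equation}
Let $n_\pm(t)$ be the number of tube channels minus the number of gap channels with $0<\pm(s-s_0)\le t$. Then
\begin{equation}
-\ln\Pi=\sum_\pm\int_0^{\kappa\mp s_0}n_\pm(t)\,W(s_0\pm t)\,\frac{dt}t .
\end{equation}
Let $\{x\}$ denote the fractional part, and put $\vartheta_\pm=\{\pm(1+\beta)s_0\}$. These numbers are nonzero for the angles considered. Equation (\ref{channels}) gives
\begin{equation}
n_\pm=\lfloor(1+\beta)t+\vartheta_\pm\rfloor-\lfloor\beta t+\vartheta_\pm\rfloor-\lfloor t\rfloor\ge0 .
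\end{equation}
We may therefore cut both integrals off at $t=\tilde\kappa$.

The function $W$ is convex, so $W(s_0\pm t)\ge1\pm ct$. Here $c=\sin\chi/(\kappa\cos^2\chi)$, and $|c|\le1/(2\tilde\kappa)$. Hence
\begin{equation}
-\ln\Pi\ge\int_0^{\tilde\kappa}(n_++n_-)\frac{dt}t+c\int_0^{\tilde\kappa}(n_+-n_-)\,dt .
\label{two}
\end{equation}
With the sawtooth $f(x)=\{x\}-1/2$ we can write
\begin{equation}
n_\pm=\{t\}+f(\beta t+\vartheta_\pm)-f((1+\beta)t+\vartheta_\pm).
\end{equation}
The integral of $f$ over any interval has modulus at most $1/8$. The second integral in Eq.~(\ref{two}) is thus at most $[1/\beta+1/(1+\beta)]/4\le\Lambda/4$ in modulus. It contributes at most $\Lambda/(8\tilde\kappa)$.

For the first integral, Stirling's formula gives
\begin{equation}
2\int_0^{\tilde\kappa}\{t\}\frac{dt}t=\ln(2\pi\tilde\kappa)-2\int_{\tilde\kappa}^\infty f(t)\frac{dt}t .
\end{equation}
The function $H(x)=f(x+\vartheta_+)+f(x+\vartheta_-)$ is periodic, has mean zero, and equals $2x$ near $x=0$. The integral $\int_0^\infty H(\beta t)\,dt/t$ therefore converges and is independent of $\beta$. It cancels against the same integral with $1+\beta$ in place of $\beta$, leaving only the tails $t>\tilde\kappa$. By the second mean value theorem, for any $\omega_0>0$ and any $\vartheta$,
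\begin{equation}
\Big|\int_{\tilde\kappa}^\infty f(\omega_0t+\vartheta)\frac{dt}t\Big|\le\frac1{8\omega_0\tilde\kappa}.
\end{equation}
All tails together are at most $[1+1/\beta+1/(1+\beta)]/(4\tilde\kappa)\le\Lambda/(2\tilde\kappa)$. We conclude that $-\ln\Pi\ge\ln(2\pi\tilde\kappa)-5\Lambda/(8\tilde\kappa)$, which proves Eq.~(\ref{Pibound}).

\end{document}
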